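\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\eps}{\varepsilon}

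\title{\bf On Malle's conjecture for $S_3\times N$ and the $6$-torsion of class groups over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a number field and let $N$ be a finite nilpotent group with exactly one element of order $2$. We prove Malle's conjecture, with an explicit constant, for the Galois extensions of $k$ with group $S_3\times N$. We also find the mean size of the $6$-torsion in the class groups of the quadratic extensions of $k$. The case $k=\Q$, $N=C_2$ is due to Koymans, Lemke Oliver, Sofos and Thorne. Both results follow from an asymptotic formula for the number of divisors of the discriminants of cubic extensions of $k$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Notation and statement of the main estimate}

Let $k$ be a number field, and write $|\fa|$ for the norm of an ideal $\fa$. The concentration of the divisors of an ideal $\fd$ is measured by
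$$\Delta(\fd;w):=\sup_{t\in\mathbb R}\#\{\fa\mid\fd:\ e^t<|\fa|\leqslant e^{t+w}\}.$$
For $k=\Q$ and $w=1$ this is Hooley's function \cite{H}. When a sequence has level of distribution $1/2$, it controls the divisors near the square root, which the hyperbola method does not reach.

The discriminants of cubic fields over $\Q$ form such a sequence; see Taniguchi and Thorne \cite{TT}. Chan, Koymans, Pagano and Sofos \cite{CKPS} found the order of magnitude of the mean $6$-torsion of class groups of quadratic fields. Koymans, Lemke Oliver, Sofos and Thorne \cite{KLST} then obtained an asymptotic formula, and proved Malle's conjecture for Galois extensions of $\Q$ with group $D_6=S_3\times C_2$.

In this article we treat an arbitrary base field and an infinite family of groups.

Let $\rho$ be the residue of $\zeta_k$ at $1$. The letter $\fp$ denotes a prime ideal, and we always write $q=|\fp|$. A finite set $S$ of places is \emph{admissible} if it contains the archimedean places, those above $6$ and those ramified over $\Q$, and if the ring $\cO_S$ of $S$-integers is principal. Once $S$ is fixed, ideals are nonzero ideals of $\cO_S$, and $\tau$ and $\omega$ count their divisors and prime divisors. We put $\rho_S:=\rho\prod_{\fp\in S}(1-1/q)$.

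A \emph{type} is a family $\Sigma=(A_v)_{v\in S}$ of cubic \'etale $k_v$-algebras, and $\Aut\Sigma:=\prod_v\Aut A_v$. Let $\mathscr F(\Sigma)$ be the set of isomorphism classes of non-cyclic cubic fields $K/k$ which have $K\otimes k_v\simeq A_v$ for $v\in S$ and are not totally ramified at any $\fp\notin S$. The discriminant $\fd_K\subset\cO_S$ of such a field is squarefree. By the work of Datskovsky and Wright \cite{DW2} (see also \cite{BSW}),
\begin{equation}\label{DW}
\#\{K\in\mathscr F(\Sigma):|\fd_K|\leqslant X\}\sim
\frac{\rho_S}{2|\Aut\Sigma|}\prod_{\fp\notin S}\Big(1-\frac1{q^2}\Big)X.
\end{equation}

Let $\mathcal H$ be the class of multiplicative functions $h$, supported on squarefree ideals, with $0\leqslant h\leqslant1$ and $h(\fp)=1+O(1/q)$.

\begin{theorem}\label{main}
Let $S$ be admissible, $\Sigma$ a type and $h\in\mathcal H$. As $X\to\infty$,
$$\sum_{\substack{K\in\mathscr F(\Sigma)\\|\fd_K|\leqslant X}}\tau(\fd_K)h(\fd_K)\sim
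\frac{\rho_S^2}{2|\Aut\Sigma|}\prod_{\fp\notin S}\Big(1-\frac1q\Big)^2\Big(1+\frac{2h(\fp)}q\Big)X\log X.$$
\end{theorem}

\begin{remark}
The general plan, which reduces both applications to a divisor sum over cubic discriminants at the level $1/2$, is that of \cite{KLST}. Here we bound the middle divisors in a window as long as $w=\delta\log X$, by Erd\H os's argument for the Littlewood--Offord problem \cite{E1}. We therefore need only the level $X^{1/2-\delta}$, for smoothed counts of cubic rings. Over any $k$, this follows from Wright's adelic zeta function \cite{W}.
\end{remark}

\subsection{Applications}

Write $D_{F/k}$ for the norm of the full relative discriminant of $F/k$. For a finite group $G$, let $\mathcal N_k(G;X)$ be the number of Galois extensions $F/k$ in $\bar k$ with group isomorphic to $G$ and $D_{F/k}\leqslant X$. If $|G|$ is even, Malle's conjecture \cite{M} predicts
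$$\mathcal N_k(G;X)\sim cX^{2/|G|}(\log X)^{b-1},$$
where $c>0$ and $b$ is the number of conjugacy classes of involutions. Known cases include abelian groups, nilpotent groups whose involutions are central \cite{KP}, and, over $\Q$, the groups $S_3$ \cite{BF,BW}, $D_4$ \cite{SV} and $D_6$ \cite{KLST}. The results of \cite{Wa,MTTW} on $S_3\times A$, with $A$ abelian, count non-Galois fields of degree $3|A|$, which is a different problem.

Let $N$ be a finite nilpotent group with exactly one involution $z$. Equivalently, its Sylow $2$-subgroup is nontrivial cyclic or generalized quaternion. Put $G=S_3\times N$ and $\bar N=N/\langle z\rangle$. Then $b=3$.

Let $\Gamma_k$ and $\Gamma_v$ be the absolute Galois groups of $k$ and $k_v$. All homomorphisms are continuous. For $\varphi:\Gamma_v\to G$, let $H_v(\varphi)^{|G|/2}$ be the norm of the Artin conductor of the regular representation of $G$ composed with $\varphi$. We take $H_v=1$ at archimedean places. For $\bar\psi:\Gamma_k\to\bar N$, set
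$$m_v(\bar\psi):=\frac{\kappa_v^3}{12}\sum_{\substack{\varphi:\Gamma_v\to G\\ \varphi\text{ lifts }\bar\psi|_{\Gamma_v}}}\frac1{H_v(\varphi)},$$
where $\kappa_\fp=1-1/q$, and $\kappa_v=1$ for $v$ archimedean.

\begin{theorem}\label{malle}
For every number field $k$ and every such group $G=S_3\times N$,
$$\mathcal N_k(G;X)\sim\frac{6\rho^3}{|G|^2|\Aut G|}\Big(\sum_{\bar\psi:\Gamma_k\twoheadrightarrow\bar N}\ \prod_vm_v(\bar\psi)\Big)X^{2/|G|}(\log X)^2.$$
The series converges and its sum is positive.
\end{theorem}

For $N=C_2$ this reads $\mathcal N_k(D_6;X)\sim\frac1{288}\rho^3\prod_vm_v\cdot X^{1/6}(\log X)^2$, with
$$m_\fp=(1-q^{-1})^3(1+3q^{-1}+q^{-4/3}+q^{-5/3})\qquad(\fp\nmid6).$$

Our second application concerns $h_n(L):=|\mathrm{Cl}(L)[n]|$. Let $r$ be the number of archimedean places of $k$. Fix a set $I$ of real places and put $u=r-|I|$. Let $\mathscr Q_I(X)$ be the set of quadratic extensions $L/k$ with $D_{L/k}\leqslant X$ in which exactly the real places of $I$ become complex.

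\begin{theorem}\label{six}
For every number field $k$ and every $I$,
$$\sum_{L\in\mathscr Q_I(X)}h_6(L)\sim\frac{h_3(k)(1+3^{-u})\rho^2}{2^{u+r+1}}\prod_{\fp}\Big(1-\frac1q\Big)^2\Big(1+\frac2q\Big)X\log X,$$
where the product is over all primes of $k$.
\end{theorem}

No hypothesis on the class group of $k$ is needed. The factor $h_3(k)(1+3^{-u})$ is the mean of $h_3(L)$ found in \cite{DW2}, and the proof shows that $h_2$ and $h_3$ are asymptotically uncorrelated. To our knowledge, Theorems \ref{malle} and \ref{six} are new for every $k\neq\Q$, and Theorem \ref{malle} is also new over $\Q$ when $N\neq C_2$.

Throughout, $\eps>0$ is small and arbitrary. Implied constants may depend on $k$, $S$, $N$, $h$, $\eps$ and a smooth weight $W$. Any other dependence is indicated.

\section{Preliminary lemmas}

In Sections 2 to 4, an admissible set $S$ is fixed and $\fp$ ranges over the primes outside $S$.

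\subsection{The level of distribution of cubic rings}

Let $V$ be the space of binary cubic forms $f=(a,b,c,d)$, with the action $(gf)(x,y)=(\det g)^{-1}f((x,y)g)$ of $\GL_2$. Let $\mathscr R$ be the set of isomorphism classes of $\cO_S$-algebras $R$, free of rank $3$, with nonzero discriminant $\fd_R$. Let $\mathscr R(\Sigma)$ consist of those of type $\Sigma$. The elements of $\mathscr R$ correspond to the nondegenerate $\GL_2(\cO_S)$-orbits on $V(\cO_S)$. This correspondence preserves discriminants and identifies stabilizers with automorphism groups \cite{GL}.

For a Schwartz--Bruhat function $\Phi$ on $V(\A_k)$, put
$$Z(\Phi,s):=\int_{\GL_2(\A_k)/\GL_2(k)}|\det g|^{2s}\sum_{\substack{f\in V(k)\\ \disc f\neq0}}\Phi(gf)\,{\rm d}g.$$
Fourier transforms are taken with respect to the pairing $ad'-\frac13bc'+\frac13cb'-da'$. We use the following theorem of Wright \cite{W}; see also \cite{DW1}. The residues have been expressed in terms of $\Phi$ by Tate's functional equation.

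\begin{lemma}\label{wright}
The integral $Z(\Phi,s)$ converges absolutely for $\Re s>1$. It continues meromorphically, with at most simple poles at $0,\frac16,\frac56,1$, is bounded in vertical strips away from these poles, and satisfies $Z(\Phi,s)=Z(\widehat\Phi,1-s)$.

Suppose that $\Phi$ is invariant under the standard maximal compact subgroup. The residues at $0$ and $\frac16$ vanish if $\Phi$ vanishes on the forms of discriminant zero. For constants $c_i$ independent of $\Phi$, the residue at $1$ is
$$c_1\int\Phi(f)\,{\rm d}f+c_2\int\Phi(0,b,c,d)|b|^2\,{\rm d}^\times b\,{\rm d}c\,{\rm d}d,$$
and the residue at $\frac56$ is the value at $z=\frac13$ of the continuation of
$$c_3\int\Phi(a,b,c,d)|a|^z\,{\rm d}^\times a\,{\rm d}b\,{\rm d}c\,{\rm d}d.$$
\end{lemma}

Put $\lambda_\fp:=(1-q^{-1})(1-q^{-2})$. Define a multiplicative function $g$ on cubefree ideals by
$$g(\fp):=1-\lambda_\fp=\frac1q+\frac1{q^2}-\frac1{q^3},\qquad
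g(\fp^2):=1-\lambda_\fp\Big(1+\frac1q\Big)=\frac2{q^2}-\frac1{q^4}.$$

\begin{lemma}\label{level}
Let $\Sigma$ be a type and $W\in C_c^\infty(0,\infty)$. There is a constant $c=c(\Sigma,W)$ with the following property. For coprime squarefree ideals $\fa,\fn$, define $E(\fa,\fn)$ by
$$\sum_{\substack{R\in\mathscr R(\Sigma)\\ \fa\fn^2\mid\fd_R}}\frac{W(|\fd_R|/X)}{|\Aut R|}=c\,g(\fa\fn^2)X+E(\fa,\fn).$$
Then, uniformly in $\fn$ and in $X,D\geqslant1$,
$$\sum_{|\fa|\leqslant D}|E(\fa,\fn)|\ll X^{5/6}D^\eps+|\fn|^9D^{2+\eps}.$$
\end{lemma}

\begin{proof}
Put $k_S=\prod_{v\in S}k_v$. The forms of type $\Sigma$ make up an open orbit $\GL_2(k_S)f_0$. Choose a smooth, compactly supported function $\Phi_S$ on this orbit, invariant under the standard maximal compact subgroup, such that $g\mapsto|\disc(gf_0)|_S$ sends $\Phi_S(gf_0)\,{\rm d}g$ to $W(t)\,{\rm d}t/t$. To obtain it, start from an invariant function whose image has positive density on the support of $W$, and multiply by a suitable function of $|\disc|_S$.

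For $\fp\notin S$, let $\Phi_\fp$ be the indicator of the forms in $V(\cO_\fp)$ with discriminant in $\fa\fn^2\cO_\fp$. Put $\Phi=\Phi_S\prod\Phi_\fp$. Since $\cO_S$ is principal, unfolding gives
$$Z(\Phi,s)=\int_0^\infty W(t)t^{s-1}{\rm d}t\sum_{\substack{R\in\mathscr R(\Sigma)\\ \fa\fn^2\mid\fd_R}}\frac{|\fd_R|^{-s}}{|\Aut R|}.$$
The sum to be estimated is therefore $\frac1{2\pi i}\int_{(2)}Z(\Phi,s)X^s\,{\rm d}s$. Applying the Euler vector field to $\Phi$ at an archimedean place multiplies $Z(\Phi,s)$ by a nonzero constant times $s$. Hence $Z$ decays rapidly in vertical strips, and we may move the line to $\Re s=-\eps$. We cross poles only at $1$ and $\frac56$.

\emph{The pole at $1$.} Both distributions in the residue factor over the places, and each gives a probability measure on $V(\cO_\fp)$. We claim that, for both, $\disc f$ has valuation $0$ with probability $\lambda_\fp$ and valuation $1$ with probability $\lambda_\fp/q$.

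For Haar measure, there are $q^4\lambda_\fp$ nondegenerate forms modulo $\fp$. There are $q(q^2-1)$ forms with a double root that is not triple, and a proportion $1-1/q$ of their lifts have discriminant of valuation $1$. For the second measure, $\disc f=b^2(c^2-4bd)$. Here $b$ is a unit with probability $1-q^{-2}$, and then $c^2-4bd$ is uniformly distributed. This proves the claim, so the pole contributes $c\,g(\fa\fn^2)X$.

\emph{The pole at $\frac56$.} For the corresponding local probability measure, $b,c,d$ are uniform and independent of $a$. If $\fp\nmid b$, then $\disc f$ modulo $\fp$ is a nonconstant polynomial in $d$ of degree at most $2$. So $\fp\mid\disc f$ has probability at most $3/q$. The contribution is $\ll X^{5/6}3^{\omega(\fa)}/|\fa|$, which is acceptable.

\emph{The remaining integral.} The set of degenerate forms modulo $\fp$ has indicator $\sum_x\mathbf 1_{V_x}-q\mathbf 1_{\{0\}}$, where $x$ runs over $\mathbb P^1(\cO_S/\fp)$ and $V_x$ is the plane of forms vanishing doubly at $x$. Each $V_x$ is its own orthogonal. The normalized Fourier transform is thus $q^{-2}\sum_x\mathbf 1_{V_x}-q^{-3}$, as in \cite{TT}. At the form attached to $R$, its modulus is at most $q^{-3}\beta_R(\fp)$, where
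$$\beta_R(\fp):=1+q\mathbf 1_{\fp\mid\fd_R}+q^2\mathbf 1_{\fp\mid\fc_R}$$
and $\fc_R$ is the content of the form. Extend $\beta_R$ multiplicatively. At the primes dividing $\fn$ we use $|\widehat\Phi_\fp|\leqslant1$.

The function $\widehat\Phi_\fp$ is supported on $(\fa\fn^2)^{-1}V(\cO_\fp)$. Rescale by a scalar id\`ele that is trivial at $S$, apply the Euler vector field twice, and unfold. This gives
$$Z(\widehat\Phi,1+\eps+it)\ll\frac{|\fa\fn^2|^{4+4\eps}}{(1+t^2)|\fa|^3}\sum_{R\in\mathscr R}\frac{\beta_R(\fa)}{|\fd_R|^{1+\eps}}.$$
Now
$$\sum_{|\fa|\leqslant D}|\fa|^{1+4\eps}\beta_R(\fa)\leqslant D^{2+5\eps}\prod_\fp\Big(1+\frac{\beta_R(\fp)}{q^{1+\eps}}\Big)\ll D^{2+5\eps}\,2^{\omega(\fd_R)}|\fc_R|.$$
Dividing a form by its content divides the discriminant by $\fc_R^4$. Hence $\sum_R|\fc_R||\fd_R|^{-1-\eps/2}$ converges, by the first assertion of Lemma \ref{wright}. The result follows after renaming $\eps$.
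\end{proof}

Sum Lemma \ref{level} over types and dyadic intervals, and note that $g(\fl)\geqslant1/|\fl|$. For cubefree $\fl$ we obtain
\begin{equation}\label{upper}
\#\{R\in\mathscr R:|\fd_R|\leqslant X,\ \fl\mid\fd_R\}\ll g(\fl)X\qquad(|\fl|\leqslant X^{1/7}).
\end{equation}

\subsection{Square factors of discriminants}

The maximal $\cO_S$-order of a cubic \'etale $k$-algebra $A$ has discriminant $\fe_A\fq_A^2$. Here $\fq_A$ is the product of the totally ramified primes and $\fe_A$ is the product of the other ramified primes. The following bounds go back to \cite{DW2}.

\begin{lemma}\label{unif}
Uniformly in $\fq$, $\fp$ and $D,X>0$,
\begin{gather}
\#\{A:\fq_A=\fq,\ |\fe_A|\leqslant D\}\ll9^{\omega(\fq)}D,\label{u1}\\
\#\{R\in\mathscr R:|\fd_R|\leqslant X,\ \fp^2\mid\fd_R\}\ll X/q^2.\label{u2}
\end{gather}
\end{lemma}

\begin{proof}
Let $L=k(\sqrt{\disc A})$, which may equal $k$. Its discriminant outside $S$ is $\fe_A$. Given $L$, the algebra $A$ is determined by a character of $\Gamma_L$ of order dividing $3$, unramified outside $S$ and $\fq$. By class field theory there are $\ll9^{\omega(\fq)}h_3(L)$ such characters. Since $h_3(L)$ has bounded mean \cite{DW2}, we get \eqref{u1}.

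By \eqref{u1}, there are $O(X)$ maximal orders with $|\fd_R|\leqslant X$, and $O(X/q^2)$ of them have $\fp^2\mid\fd_R$. By \cite{DW1}, the orders of $A$, counted by index, have generating series
$$\zeta_A(s)\zeta_A(2s)^{-1}\zeta_k(2s)\zeta_k(3s-1),$$
with the factors at $S$ removed. At $s=2$, each Euler factor is $1+O(q^{-2})$, uniformly in $A$. If $\fp^2\mid\fd_R$, then $\fp$ divides either $\fq_A$ or the index of $R$. Summing over the index gives $O(X/q^2)$ in each case.
\end{proof}

\subsection{Sums over quadratic characters}

For $M\geqslant2$ and $h\in\mathcal H$, put
$$\theta_M(\fd):=\mathbf 1_{\exists\fp:\ q>M,\ \fp^2\mid\fd}+\sum_{\fp\mid\fd,\ q>M}\frac1q,\qquad
\gamma(h):=\rho_S\prod_\fp\Big(1-\frac1q\Big)\frac{q+2h(\fp)}{q+1}.$$
Let $h_0\in\mathcal H$ be given by $h_0(\fp)=q/(q+1)$, and let $\nu:=2^{-|S|}\rho_S\prod_\fp(1-q^{-2})$.

Fix a family $\chi_S$ of characters $\Gamma_v\to\{\pm1\}$, $v\in S$. For squarefree $\fe$, let $n(\fe)$ be the number of characters $\Gamma_k\to\{\pm1\}$ which extend $\chi_S$ and, outside $S$, ramify exactly at $\fe$. For other $\fe$, put $n(\fe)=0$.

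\begin{lemma}\label{quad}
For $h\in\mathcal H$,
\begin{equation}\label{q1}
\sum_{|\fe|\leqslant X}n(\fe)\sim\nu X,\qquad\sum_{|\fe|\leqslant X}n(\fe)\tau(\fe)h(\fe)\sim\gamma(h)\nu X\log X.
\end{equation}
Moreover, uniformly for squarefree $\fd$, $\fa\mid\fd$, $M\geqslant2$ and $B\geqslant1$,
\begin{equation}\label{q2}
\sum_{\substack{|\fb|\leqslant B\\(\fb,\fd)=1}}n(\fa\fb)=\Big\{\nu h_0(\fd)+O\Big(\frac1M+\theta_M(\fd)\Big)\Big\}B+O_M\big(B^{1-1/[k:\Q]}\big).
\end{equation}
\end{lemma}

\begin{proof}
The map $\cO_S^\times/\cO_S^{\times2}\to k_S^\times/k_S^{\times2}$ is injective. Indeed, a nontrivial element of its kernel would give an unramified quadratic extension split at $S$, whereas $\cO_S$ is principal. The two groups have orders $2^{|S|}$ and $4^{|S|}$. By Kummer theory and orthogonality, for squarefree $\fe$,
$$n(\fe)=2^{-|S|}\sum_\eta\epsilon_\eta\,\eta(\fe).$$
Here $\eta$ runs over the characters of the cokernel, evaluated at a generator of $\fe$, and $\epsilon_\eta=\pm1$ with $\epsilon_1=1$. Each $\eta\neq1$ is a nontrivial ray class character, by weak approximation.

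Up to Euler products that converge absolutely for $\Re s>1/2$, the term $\eta$ contributes $L(s,\eta)$ and $L(s,\eta)^2$ to the two Dirichlet series. This gives \eqref{q1}.

For \eqref{q2}, insert the formula for $n$. Impose the conditions that $\fb$ be squarefree and prime to $\fd$ only at the primes with $q\leqslant M$. This costs $O(B/M+B\theta_M(\fd))$. Then apply Weber's count of ideals in ray classes, and complete the Euler product at the same cost.
\end{proof}

\section{Estimation of $2^{\omega(\fd_R)}$ and $\Delta(\fd_R;w)$}

\subsection{Estimation of $2^{\omega(\fd_R)}$}

For a set $\mathcal P$ of primes, let $\omega_{\mathcal P}(\fd)$ be the number of prime divisors of $\fd$ in $\mathcal P$. The next proof is a variant of Erd\H os's method \cite{E2}.

\begin{proposition}\label{erdos}
Uniformly in $X\geqslant2$, in $\mathcal P$, and in cubefree $\fl$ with $|\fl|\leqslant X^{1/14}$,
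$$\sum_{\substack{R\in\mathscr R,\ |\fd_R|\leqslant X\\ \fl\mid\fd_R}}2^{\omega_{\mathcal P}(\fd_R)}\ll2^{\omega(\fl)}g(\fl)X\prod_{\fp\in\mathcal P,\ q\leqslant X}\Big(1+\frac1q\Big).$$
\end{proposition}

\begin{proof}
At the cost of the factor $2^{\omega(\fl)}$, we may assume that no prime of $\mathcal P$ divides $\fl$. Let $|\fd|\leqslant X$. List the primes of $\mathcal P$ dividing $\fd$ by nondecreasing norm, and let $\fm$ be the longest initial product of norm at most $X^{1/14}$. If it exhausts the list, then $2^{\omega_{\mathcal P}(\fd)}=\tau(\fm)$.

Otherwise let $\fp'$ be the next prime and put $j=\lfloor\log X/\log|\fp'|\rfloor$. At most $j$ primes remain, so $2^{\omega_{\mathcal P}(\fd)}\leqslant2^j\tau(\fm)$. Suppose that $j\geqslant28$. Then $|\fm|>X^{1/28}$, so at least half of the divisors of $\fm$ have norm at least $X^{1/56}$. All the prime factors of $\fm$ have norm at most $X^{1/j}$.

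Let $\mathcal A$ be the set of squarefree products of primes of $\mathcal P$ with norm at most $X^{1/14}$. Let $\mathcal A_j$ consist of those with norm at least $X^{1/56}$ and no prime factor of norm exceeding $X^{1/j}$. We have shown that
$$2^{\omega_{\mathcal P}(\fd)}\ll\sum_{\fa\in\mathcal A,\ \fa\mid\fd}1+\sum_{j\geqslant28}2^j\sum_{\fa\in\mathcal A_j,\ \fa\mid\fd}1.$$
By \eqref{upper}, the sum to be estimated is
$$\ll g(\fl)X\Big(\sum_{\fa\in\mathcal A}g(\fa)+\sum_{j\geqslant28}2^j\sum_{\fa\in\mathcal A_j}g(\fa)\Big).$$
Write $\Pi$ for the product in the statement. The first sum is $O(\Pi)$. For the others, take $\sigma=56j/\log X$. When $q\leqslant X^{1/j}$ we have $q^\sigma=1+O(j\log q/\log X)$. Rankin's method and Mertens' estimate give
$$\sum_{\fa\in\mathcal A_j}g(\fa)\leqslant e^{-j}\prod_{\fp\in\mathcal P,\ q\leqslant X^{1/j}}\big(1+g(\fp)q^\sigma\big)\ll e^{-j}\,\Pi.$$
The series $\sum2^je^{-j}$ converges, and the proposition follows.
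\end{proof}

\begin{lemma}\label{tail}
Uniformly for $M,X\geqslant2$,
$$\sum_{R\in\mathscr R,\ |\fd_R|\leqslant X}2^{\omega(\fd_R)}\theta_M(\fd_R)\ll\frac{X\log X}M+X.$$
\end{lemma}

\begin{proof}
For $M<q\leqslant X^{1/28}$, apply Proposition \ref{erdos} with $\fl=\fp^2$ and with $\fl=\fp$. These primes contribute $\ll X\log X\sum_{q>M}q^{-2}$. For $q>X^{1/28}$, use $2^{\omega(\fd_R)}\ll X^\eps$, the bound \eqref{u2}, and the fact that $\fd_R$ has at most $28$ such prime factors. These primes contribute $\ll X^{1-1/28+\eps}$.
\end{proof}

\subsection{Estimation of $\Delta(\fd_R;w)$}

\begin{proposition}\label{delta}
Uniformly for $0<\delta\leqslant1/3$ and $X^\delta\geqslant2$,
$$\sum_{\substack{R\in\mathscr R,\ |\fd_R|\leqslant X\\ \fd_R\ \mathrm{squarefree}}}\Delta(\fd_R;\delta\log X)\ll\frac{X\log X}{\sqrt{\log(1/\delta)}}.$$
\end{proposition}

\begin{proof}
Let $\mathcal P=\{\fp:q\leqslant X^\delta\}$. Let $\fd$ be squarefree, with $m$ prime factors outside $\mathcal P$. Consider the divisors of $\fd$ with a given $\mathcal P$-part and with norm in a given interval $(e^t,e^tX^\delta]$. None of them divides another. By Sperner's theorem, there are at most $\binom m{\lfloor m/2\rfloor}\leqslant2^m/\sqrt{m+1}$ of them. Distinguishing the cases $m\geqslant J$ and $m<J$, we get for every $J\geqslant1$
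$$\Delta(\fd;\delta\log X)\leqslant J^{-1/2}2^{\omega(\fd)}+2^J2^{\omega_{\mathcal P}(\fd)}.$$
By Proposition \ref{erdos}, our sum is $\ll(J^{-1/2}+2^J\delta)X\log X$. Take $J=\log(1/\delta)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix a nonnegative $W\in C_c^\infty(0,2)$, and let $c$ be as in Lemma \ref{level}. For a function $F$ on ideals, write
$$\mathfrak S(F):=\sum_{R\in\mathscr R(\Sigma)}\frac{W(|\fd_R|/X)}{|\Aut R|}F(\fd_R).$$
Fix $M\geqslant2$ and $0<\delta<1/20$, and put $D=X^{1/2-\delta}$. Let $\tau_D(\fd)$ be the number of squarefree divisors of $\fd$ with norm at most $D$. If $\fd$ is squarefree, $W(|\fd|/X)\neq0$ and $X$ is large, the symmetry $\fa\mapsto\fd/\fa$ gives
$$0\leqslant\tau(\fd)-2\tau_D(\fd)\leqslant\Delta(\fd;3\delta\log X).$$
Let $h_M(\fd)$ be the value of $h$ at the part of $\fd$ composed of primes with $q\leqslant M$. Then $h-h_M\ll\theta_M$. By Proposition \ref{delta} and Lemma \ref{tail},
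\begin{equation}\label{hyp}
\mathfrak S(\tau h)=2\,\mathfrak S(\tau_Dh_M)+O\Big(\frac{X\log X}{\sqrt{\log(1/\delta)}}+\frac{X\log X}M+X\Big).
\end{equation}

Write each divisor counted by $\tau_D$ as $\fa_1\fa_2$, where the primes of $\fa_1$ have $q\leqslant M$ and those of $\fa_2$ have $q>M$. The function $\fd\mapsto h_M(\fd)\mathbf 1_{\fa_1\mid\fd}$ is a finite linear combination of functions $\mathbf 1_{\fl\mid\fd}$, with $\fl$ cubefree and composed of primes with $q\leqslant M$. Lemma \ref{level} therefore gives
\begin{align*}
\mathfrak S(\tau_Dh_M)={}&cX\sum_{|\fa_1\fa_2|\leqslant D}g(\fa_2)\prod_{\fp\mid\fa_1}\frac{\lambda_\fp h(\fp)}q\prod_{\substack{q\leqslant M\\ \fp\nmid\fa_1}}\lambda_\fp\Big(1+\frac{h(\fp)}q\Big)\\
&+O_{M,\delta}(X^{1-\delta}).
\end{align*}
As $X\to\infty$, the sum is asymptotic to
$$\rho_S\log D\prod_{q\leqslant M}\Big(1-\frac1q\Big)\lambda_\fp\Big(1+\frac{2h(\fp)}q\Big)\prod_{q>M}\Big(1-\frac1q\Big)\big(1+g(\fp)\big).$$
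Insert this in \eqref{hyp}. Letting $X\to\infty$, then $\delta\to0$ and $M\to\infty$, we obtain
$$\mathfrak S(\tau h)=\{\gamma(h)c'+o(1)\}X\log X,\qquad c':=c\prod_\fp\lambda_\fp\Big(1+\frac1q\Big).$$
The same sieve, with \eqref{u2} in place of Lemma \ref{tail}, gives $\mathfrak S(\mu^2)=\{c'+o(1)\}X$. Hence
\begin{equation}\label{compare}
\mathfrak S(\tau h)-\gamma(h)(\log X)\,\mathfrak S(\mu^2)=o(X\log X).
\end{equation}

A ring with squarefree discriminant is a maximal order. Apart from $k^3$ and finitely many cyclic fields, the algebras occurring in \eqref{compare} are the fields of $\mathscr F(\Sigma)$ and the algebras $k\times L$ with $L/k$ quadratic. In the latter case $\Sigma$ determines the completions of $L$ at $S$. By \eqref{q1}, these algebras contribute $o(X\log X)$ to the left side of \eqref{compare}. So \eqref{compare} also holds for the sum over $\mathscr F(\Sigma)$ alone.

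Together with \eqref{DW}, this proves the theorem with the smooth weight $W$. Since the summands are nonnegative, we may now approximate the indicator of $[\eta,1]$ from above and below. The range $|\fd_K|\leqslant\eta X$ contributes $O(\eta X\log X)$ by Proposition \ref{erdos}, and we let $\eta\to0$. \qed

\section{Proof of Theorem \ref{malle}}

Fix an admissible set $S_0$ containing the primes that divide $|N|$. For a homomorphism $\varphi=(\sigma,\psi):\Gamma_k\to S_3\times N$, put $H(\varphi)=\prod_vH_v(\varphi|_{\Gamma_v})$. Let $T(Y)$ count the surjective $\varphi$ with $H(\varphi)\leqslant Y$. By the conductor-discriminant formula,
\begin{equation}\label{NT}
\mathcal N_k(G;X)=T(X^{2/|G|})/|\Aut G|.
\end{equation}
If $\fp\notin S_0$ and the image of inertia at $\fp$ has order $e$, then $H_\fp=q^{2-2/e}$. Let $\fr(\varphi)$ be the product of the primes $\fp\notin S_0$ with $e\geqslant3$. Let $\bar\psi$ be the reduction of $\psi$ to $\bar N$. Since $z$ is the only involution of $N$, the map $\bar\psi$ is unramified outside $S_0$ and $\fr(\varphi)$.

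\subsection{The contribution of large $\fr(\varphi)$}

\begin{lemma}\label{large}
Uniformly for $M\geqslant1$ and $Y\geqslant2$,
$$\#\{\varphi:H(\varphi)\leqslant Y,\ |\fr(\varphi)|\geqslant M\}\ll M^{-1/4}Y(\log Y)^2.$$
\end{lemma}

\begin{proof}
We work with $S=S_0$. Fix $\fr=\fr(\varphi)$ and the cubic algebra $A$ attached to $\sigma$. There are at most six choices of $\sigma$. We have $\fq_A\mid\fr$, and we write $\fe_A=\fd\fm$ with $\fm\mid\fr$ and $(\fd,\fr)=1$. Outside $S_0$ and $\fr$, the map $\psi$ ramifies at a squarefree ideal $\fa\fb$, with $\fa\mid\fd$ and $(\fb,\fd)=1$. Then
$$H(\varphi)\geqslant|\fd\fb|\,|\fr|^{4/3}.$$

For each prime $\ell$, there are $\ll_\ell\ell^{\omega(\fr)}$ homomorphisms $\Gamma_k\to\Z/\ell\Z$ unramified outside $S_0$ and $\fr$. Going up a central series of $\bar N$, we find $\ll|\fr|^\eps$ choices of $\bar\psi$. Two lifts $\psi$ with the same $\fa\fb$ differ by a quadratic character unramified outside $S_0$ and $\fr$. Summing over $\fa$ and $\fb$, we see that $(\fr,A)$ accounts for
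\begin{equation}\label{pair}
\ll Y|\fr|^{-4/3+\eps}\,\tau(\fd)/|\fd|
\end{equation}
homomorphisms, and for none unless $|\fd|\leqslant Y$.

We claim that, for $U,D\geqslant1$,
\begin{equation}\label{claim}
\sum_{|\fr|\leqslant U}\ \sum_{A:\ \fq_A\mid\fr,\ |\fd|\leqslant D}\tau(\fd)\ll U^{1+\eps}D\log2D.
\end{equation}

Suppose first that $U^{28}\leqslant D$. There are $O(U^{1+\eps})$ triples $(\fr,\fm,\fq_A)$. For each, apply Proposition \ref{erdos} with $\fl=\fm\fq_A^2$ and $X=2D|\fl|$. It gives $O(U^\eps D\log2D)$.

Suppose next that $D<U^{28}$, so that $\tau(\fe_A)\ll U^\eps$. Write $\fr=\fm\fq_A\mathfrak s$. Given $\fq_A$ and $\mathfrak s$, we have $|\fe_A|\leqslant DU/|\fq_A\mathfrak s|$. By \eqref{u1}, there are $\ll DU^{1+\eps}/|\fq_A\mathfrak s|$ pairs $(A,\fm)$. Summing over $\fq_A$ and $\mathfrak s$ completes the proof of \eqref{claim}.

The lemma follows on summing \eqref{pair} over dyadic ranges of $|\fr|$ and $|\fd|$.
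\end{proof}

\subsection{Completion of the proof}

Let $S\supset S_0$ be finite, and let $T_S(Y)$ be the part of $T(Y)$ in which all primes of $\fr(\varphi)$ lie in $S$. There are then finitely many possible surjections $\bar\psi$, all unramified outside $S$. Fix one.

The obstruction to lifting $\bar\psi$ to $N$ lies in $H^2(k,\Z/2\Z)\subset\mathrm{Br}\,k$. If it is nonzero, it is nonzero at some place $v$. This place lies in $S$, because unramified homomorphisms lift. In that case $m_v(\bar\psi)=0$, and $\bar\psi$ contributes nothing.

Otherwise choose a lift $\psi_0$. Outside $S$ its inertia groups map into $\langle z\rangle$. As $\cO_S$ is principal, a quadratic twist makes $\psi_0$ unramified outside $S$. The lifts are the maps $\psi_0\chi$, with $\chi:\Gamma_k\to\langle z\rangle$.

Fix the type $\Sigma$ of the algebra $A$ attached to $\sigma$, and the local components $\chi_S$ of $\chi$. They determine $H_S:=\prod_{v\in S}H_v$. Ideals now refer to $\cO_S$. The condition on $\fr(\varphi)$ says that $\fq_A=1$. Put $\fd=\fe_A$, and let $\chi$ ramify outside $S$ at $\fa\fb$, with $\fa\mid\fd$ and $(\fb,\fd)=1$. Then $H(\varphi)=H_S|\fd\fb|$.

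If $\varphi$ is surjective, then $A$ is a field $K\in\mathscr F(\Sigma)$. Each such field comes from six maps $\sigma$. Conversely, suppose that $A\in\mathscr F(\Sigma)$, $\fb\neq1$ and $\fd\neq1$. Inertia at a prime of $\fb$ shows that the image of $\varphi$ contains $(1,z)$. Inertia at a prime of $\fd$ then shows that it contains $(t,1)$ for some transposition $t$. By conjugation it contains $S_3\times\langle z\rangle$, so $\varphi$ is surjective. The cases $\fb=1$ and $\fd=1$ contribute $O(Y\log Y)$.

With $Y'=Y/H_S$, the contribution of $(\bar\psi,\Sigma,\chi_S)$ to $T_S(Y)$ is therefore
$$6\sum_{\substack{K\in\mathscr F(\Sigma)\\|\fd_K|\leqslant Y'}}\ \sum_{\fa\mid\fd_K}\ \sum_{\substack{|\fb|\leqslant Y'/|\fd_K|\\(\fb,\fd_K)=1}}n(\fa\fb)+O(Y\log Y).$$
Insert \eqref{q2}. By Proposition \ref{erdos}, Lemma \ref{tail} and partial summation, its error terms contribute $O(Y(\log Y)^2/M)+O_M(Y\log Y)$, where $M$ is arbitrary. By Theorem \ref{main} with $h=h_0$, its main term contributes
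$$6\nu Y'\sum_{\substack{K\in\mathscr F(\Sigma)\\|\fd_K|\leqslant Y'}}\frac{\tau(\fd_K)h_0(\fd_K)}{|\fd_K|}\sim
\frac{3\rho_S^3\,Y(\log Y)^2}{2^{|S|+1}|\Aut\Sigma|\,H_S}\prod_{\fp\notin S}\Big(1-\frac1q\Big)^3\Big(1+\frac3q\Big).$$

Each algebra $A_v$ comes from $6/|\Aut A_v|$ homomorphisms $\Gamma_v\to S_3$. Summing over $\Sigma$, $\chi_S$ and $\bar\psi$, we obtain $T_S(Y)\sim C_SY(\log Y)^2$, where
$$C_S:=\frac32\rho^3\sum_{\substack{\bar\psi:\Gamma_k\twoheadrightarrow\bar N\\ \text{unramified outside }S}}\ \prod_{v\in S}m_v(\bar\psi)\prod_{\fp\notin S}\Big(1-\frac1q\Big)^3\Big(1+\frac3q\Big).$$
If $\fp\notin S_0$ and $\bar\psi$ is unramified at $\fp$, a count of tame homomorphisms gives
$$m_\fp(\bar\psi)=(1-q^{-1})^3(1+3q^{-1}+q^{-4/3}+q^{-5/3}).$$
By monotone convergence, $C_S$ increases to $C:=\frac32\rho^3\sum_{\bar\psi}\prod_vm_v(\bar\psi)$ as $S$ exhausts the places of $k$.

The constant in Lemma \ref{large} does not depend on $S$. Taking $M=1$ there shows that $C<\infty$. If $S$ contains all primes of norm at most $M$, the same lemma gives
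$$0\leqslant T(Y)-T_S(Y)\ll M^{-1/4}Y(\log Y)^2.$$
Hence $T(Y)\sim CY(\log Y)^2$, and \eqref{NT} gives the stated formula. Finally, $N$ is a Galois group over $k$ by Shafarevich's theorem \cite[(9.6.1)]{NSW}. So some surjection $\bar\psi$ lifts to $N$, and $C>0$. \qed

\section{Proof of Theorem \ref{six}}

Fix an admissible set $S$. Let $\omega(L)$ be the number of finite primes of $k$, inside or outside $S$, that ramify in $L$. Let $t(L)$ be the number of isomorphism classes of nowhere totally ramified cubic fields $K/k$ with quadratic resolvent $L$. Outside $S$, these fields have the same discriminant as $L$. Splitting the unramified cubic characters of $\Gamma_L$ under the action of $\mathrm{Gal}(L/k)$ gives the classical identity
\begin{equation}\label{h3}
h_3(L)=h_3(k)\big(1+2t(L)\big).
\end{equation}

There are finitely many nontrivial quadratic characters $\eta$ of $\Gamma_k$ unramified outside $S$. Call $L$ \emph{typical} if, for each of them, some prime $\fp\notin S$ ramified in $L$ has $\eta(\fp)=-1$.

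\begin{lemma}\label{genus}
For $L\in\mathscr Q_I(X)$ we have $h_2(L)\ll2^{\omega(L)}$. If $L$ is typical, then $h_2(L)=2^{\omega(L)-u-1}$.
\end{lemma}

\begin{proof}
Cohomology has coefficients in $\Z/2\Z$. By class field theory, $h_2(L)$ is the order of the group $\mathcal U\subset H^1(L)$ of classes unramified at all places. Restriction $H^1(k)\to H^1(L)$ has kernel $\langle\chi_L\rangle$, where $\chi_L$ is the character of $L/k$. Its image is the kernel of corestriction.

On ideal class characters, corestriction is composition with extension of ideals. So the corestriction of an element of $\mathcal U$ is an unramified quadratic character of $k$. It is trivial at each prime ramified in $L$, because such a prime becomes a square. There are $O(1)$ possibilities for it, and only the trivial one if $L$ is typical.

The classes of $H^1(k)$ that restrict into $\mathcal U$ form the Selmer group $\mathrm{Sel}$ for the local conditions
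$$\mathcal L_v=H^1_{\rm ur}(k_v)+\langle\chi_{L,v}\rangle,$$
where $H^1_{\rm ur}=0$ at archimedean places. At a finite place, $|\mathcal L_v|$ is $4$ if $v$ ramifies in $L$ and $2$ otherwise. At an archimedean place, it is $2$ if $v\in I$ and $1$ otherwise. The Greenberg--Wiles formula \cite[(8.7.9)]{NSW} gives
$$\frac{|\mathrm{Sel}|}{|\mathrm{Sel}^*|}=\prod_v\frac{|\mathcal L_v|}2=2^{\omega(L)-u},$$
where $\mathrm{Sel}^*$ is defined by the orthogonal local conditions. An element of $\mathrm{Sel}^*$ is unramified outside $S$, and is locally trivial at each $\fp\notin S$ ramified in $L$. So $|\mathrm{Sel}^*|\ll1$, and $\mathrm{Sel}^*=0$ if $L$ is typical. Since the kernel of corestriction on $\mathcal U$ has order $|\mathrm{Sel}|/2$, the lemma follows.
\end{proof}

If $L$ is not typical, then its ramified primes outside $S$ all lie in one of the sets $\mathcal P_\eta=\{\fp:\eta(\fp)=1\}$. Apply Proposition \ref{erdos} with $\mathcal P=\mathcal P_\eta$ to the maximal orders of $k\times L$ and of the fields counted by $t(L)$. By \eqref{h3},
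$$\sum_{\substack{L\in\mathscr Q_I(X)\\ L\text{ not typical}}}h_3(L)2^{\omega(L)}\ll X\sqrt{\log X}.$$
As $h_6=h_2h_3$, Lemma \ref{genus} yields
\begin{equation}\label{reduce}
\sum_{L\in\mathscr Q_I(X)}h_6(L)=\frac{h_3(k)}{2^{u+1}}\sum_{L\in\mathscr Q_I(X)}\big(1+2t(L)\big)2^{\omega(L)}+O\big(X\sqrt{\log X}\big).
\end{equation}

Fix the quadratic algebras $L_v=L\otimes k_v$ for $v\in S$, compatibly with $I$. Let $D_S$ be the product of the norms of their discriminants, and let $\omega_S$ be the number of finite places of $S$ at which they ramify. Put
$$P_S:=\rho_S^2\prod_{\fp\notin S}\Big(1-\frac1q\Big)^2\Big(1+\frac2q\Big).$$
By \eqref{q1}, the sum of $2^{\omega(L)}$ over the $L\in\mathscr Q_I(X)$ with these completions is asymptotic to
\begin{equation}\label{local}
2^{\omega_S-|S|}D_S^{-1}P_S\,X\log X.
\end{equation}

We next list the types $\Sigma$ of the fields counted by $t(L)$. If $L_v$ is a field, then $A_v=k_v\times L_v$, which has $2$ automorphisms. If $L_v$ is split, then $A_v$ is either $k_v^3$ or, for finite $v$, the unramified cubic field. These have $6$ and $3$ automorphisms. Hence
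$$\sum_\Sigma\frac1{|\Aut\Sigma|}=2^{-|S|}3^{-u}.$$
By Theorem \ref{main} with $h=\mu^2$, the corresponding sum of $2t(L)2^{\omega(L)}$ is asymptotic to $3^{-u}$ times \eqref{local}.

It remains to sum over the algebras $L_\fp$ for $\fp\in S$. Two of them are unramified. By Serre's mass formula \cite{S}, the reciprocals of the discriminant norms of the ramified ones sum to $2/q$. The sum of $2^{\omega_S-|S|}D_S^{-1}$ is therefore $2^{-r}\prod_{\fp\in S}(1+2/q)$. Substituting in \eqref{reduce} proves the theorem. \qed

\end{document}
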